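# Solar neutrino limits on GUT monopoles in the presence of monopole-antimonopole annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive limits on the flux of GUT monopoles from catalyzed proton decays in the Sun without assuming that the captured monopoles escape annihilation. Each decay gives the monopole a recoil of several hundred MeV. These kicks heat the trapped population to ten or more times the solar central temperature, which enlarges the cloud and hinders the formation of bound pairs. Within a drift-diffusion description, we prove an upper bound on the annihilation rate that includes self-gravity and holds for any incompressible flow and any magnetic field, including zero field. We apply it to the 236 MeV neutrinos from $p\to\mu^+K^0$, with branching ratio $1/2$, mass $10^{16}$ GeV and velocity $10^{-3}c$. For the catalysis cross section adopted by Super-Kamiokande we obtain $F_M<1.5\times10^{-26}\ {\rm cm^{-2}\,sr^{-1}\,s^{-1}}$, within 5% of the annihilation-free value. For the smaller cross section used by Hu et al. we obtain $4.1\times10^{-23}\ {\rm cm^{-2}\,sr^{-1}\,s^{-1}}$. These limits are about 6000 and 400 times stronger than those implied by the existing estimate with annihilation.

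## 1 Introduction

Grand Unified Theories (GUTs) contain magnetic monopoles [1, 2], some of which destroy nucleons at a rate typical of strong interactions [3, 4]. The survival of the galactic magnetic field limits their flux $F_M$ to about $10^{-15}\ {\rm cm^{-2}\,sr^{-1}\,s^{-1}}$ [5]. In these units, which we use for all fluxes, MACRO reaches $1.4\times10^{-16}$ [6], and IceCube reaches about $10^{-18}$ for a catalysis cross section of $10^{-22}\ {\rm cm^2}$ [7]. Stars probe lower fluxes because they collect monopoles over their lifetimes. Limits have been set from the heating of white dwarfs [8] and neutron stars [9–11]. Those from neutron stars can be very strong, but they depend on a poorly known interior. The Sun has a well known interior and offers a neutrino signal [12].

Super-Kamiokande (Super-K) has searched for solar neutrinos from the decays of stopped $\pi^+$ and $\mu^+$ [13]. Houston, Li and Sun proposed a direct antineutrino channel [14]. Hu, Cheng, Guo and Wang showed that $p\to\mu^+K^0$, followed by charge exchange, produces a 236 MeV line that gives the best sensitivity for most values of its branching ratio [15].

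All three analyses neglect monopole-antimonopole annihilation. A magnetic field at the solar center can justify this by separating the two charges [16, 17], and Ref. [15] invokes several hundred gauss, but no such field has been measured. Without it the monopoles sink into a region about a meter across [16]. The estimate of the surviving number quoted in Ref. [14] is then

$$N\sim10^{17}\,(F_M/10^{-16})^{1/3},\tag{1.1}$$

and the solar limits weaken by many orders of magnitude.

In this paper we show that catalysis itself protects the monopoles. Its recoils drive a Brownian motion much stronger than the thermal one. To our knowledge this effect has not been included in the solar limits. It allows us to replace the assumption of negligible annihilation by an explicit bound, Eq. (5.1). Section 2 collects the inputs that we take from Ref. [15]. Section 3 calculates the recoil heating, and Section 4 bounds the annihilation rate. Section 5 gives the Super-K limits and their range of validity, and Section 6 concludes.

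## 2 Monopole-catalyzed proton decays in the Sun

We use Gaussian units with $k_B=1$. The monopoles are electrically neutral, with mass $M=M_{16}\times10^{16}$ GeV and the Dirac charge, so that $g^2=1.083\times10^{-15}$ erg cm. As in Ref. [15], the solar center has $T=1.33$ keV, density $\rho=148.9\ {\rm g\,cm^{-3}}$ and hydrogen density $53.9\ {\rm g\,cm^{-3}}$ throughout the solar age $t_\odot=1.45\times10^{17}$ s. The electron density is then $n_e=6.1\times10^{25}\ {\rm cm^{-3}}$.

For $M_{16}=1$ and incident velocity $\beta=10^{-3}$, the total capture rate $C$ is given by [15]

$$C\,t_\odot=6.7\times10^{25}\,(F_M/10^{-15}).\tag{2.1}$$

For lighter monopoles of the same velocity this underestimates $C$. We take the two charges to be captured equally often, so that annihilation could in principle remove all of them.

The catalysis cross section on hydrogen is $\sigma_R=0.17\,\sigma_0/\beta_{\rm rel}^2$ [18]. A total of $N$ monopoles and antimonopoles then gives the decay rate [15]

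$$f_p=RN,\qquad R=9.8\times10^{10}\,\hat\sigma\ {\rm s^{-1}},\qquad\hat\sigma\equiv\sigma_0/1\,{\rm mb}.\tag{2.2}$$

The benchmark of Ref. [15] is $\hat\sigma=1$. Super-K uses $\sigma_R=1\,{\rm mb}/\beta_{\rm rel}^2$ [13], which corresponds to $\hat\sigma=5.9$.

For 176 kton·year, Ref. [15] finds the following inputs for the kaon and pion modes, respectively:

- 90% C.L. limits of 38.58 and 42.85 signal events;
- efficiencies of 0.87 and 0.82;
- 460 and 5.29 events per unit of $f_p\times({\rm branching\ ratio})/4\pi(1\,{\rm AU})^2$, measured in ${\rm cm^{-2}\,s^{-1}}$.

With $B_K=B(p\to\mu^+K^0)$ and an effective $\pi^+$ branching ratio of 0.5, these give $f_p<f_{90}$, where

$$f_{90}=\frac{2.73\times10^{26}}{B_K}\ {\rm s^{-1}}\quad(\mu^+K^0),\qquad f_{90}=5.59\times10^{28}\ {\rm s^{-1}}\quad(\pi^+).\tag{2.3}$$

Estimates of $B_K$ range from $1/400$ to $1/2$ [19]. The limit on the population and the annihilation-free limit on the flux are

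$$N_{90}=\frac{f_{90}}{R},\qquad F_0=10^{-15}\,\frac{N_{90}}{6.7\times10^{25}}.\tag{2.4}$$

Our task is to find the flux above which $N$ exceeds $N_{90}$ despite annihilation.

## 3 Recoil heating of trapped monopoles

### 3.1 Analysis of the plasma friction

A slow monopole feels a drag force $-\gamma\mathbf v$ [20, 21]. Friction cools the monopoles and binds pairs, so we need an upper estimate of $\gamma$.

The moving charge induces a transverse electric field with $|\mathbf E_k|=4\pi gv\sin\theta/(ck)$. The dissipated power is $\int d^3k\,\sigma_T(k)|\mathbf E_k|^2/(2\pi)^3$, where $\sigma_T$ is the transverse conductivity. Hence

$$\gamma=\frac{16g^2}{3c^2}\int_0^\infty\sigma_T(k)\,dk.\tag{3.1}$$

In the relaxation-time approximation, $\sigma_T$ exceeds neither the static conductivity $\sigma_{\rm dc}$ nor its collisionless value. For Maxwellian electrons this gives

$$\sigma_T\le\min\left\{\sigma_{\rm dc},\ \frac{n_ee^2}{k}\sqrt{\frac{\pi}{2m_eT}}\left(1+\frac{2k^2}{k_2^2}\right)e^{-k^2/k_2^2}\right\},\qquad k_2=\frac{\sqrt{8m_eT}}{\hbar}.\tag{3.2}$$

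The term $2k^2/k_2^2$ comes from the electron spin, and $k_2=3.7\times10^9\ {\rm cm^{-1}}$. With the Spitzer value $\sigma_{\rm dc}\simeq2.5\times10^{18}\ {\rm s^{-1}}$ [22], the two expressions cross at $k_1=5.1\times10^6\ {\rm cm^{-1}}$. Using $eg=\hbar c/2$ and integrating on both sides of $k_1$, we obtain

$$\gamma=\frac{2\sqrt{2\pi}}{3}\,\frac{\hbar^2n_e}{\sqrt{m_eT}}\,\Lambda,\qquad\Lambda\le\ln\frac{k_2}{k_1}+1.71=8.3.\tag{3.3}$$

Ions and large-angle corrections to the Born approximation [23] each add a few percent. We therefore adopt $\Lambda=9$, which gives $\gamma=7.3\times10^{-10}\ {\rm g\,s^{-1}}$ and a damping rate $\nu=\gamma/M=0.041\,M_{16}^{-1}\ {\rm s^{-1}}$.

### 3.2 Analysis of the decay recoil

The monopole is so heavy that it absorbs momentum at no cost in energy. The products of a catalyzed decay therefore need not be back to back, as also noted in Ref. [24]. The monopole receives the opposite of their total momentum $\mathbf q$.

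For two products and a constant matrix element, the phase space is proportional to $p_1p_2\,dE_1\,d\Omega_1\,d\Omega_2$ with $E_1+E_2=m_pc^2$. The two directions are independent, so

$$\langle q^2\rangle=\frac{\int p_1p_2\,(p_1^2+p_2^2)\,dE_1}{\int p_1p_2\,dE_1}.\tag{3.4}$$

**Table 1.** Mean square recoil from Eq. (3.4).

| Final state | $e^+\pi^0$ | $e^+\eta$ | $\mu^+K^0$ | $e^+\omega$, $e^+\rho^0$ |
|---|---|---|---|---|
| $\langle q^2\rangle$ in $({\rm GeV}/c)^2$ | 0.50 | 0.28 | 0.27 | 0.12 |

An equal mixture of $e^+\pi^0$ with the heavier mesons gives at least 0.31, and an admixture of $\mu^+K^0$ changes this little. We take $0.3\ ({\rm GeV}/c)^2$ as the benchmark. Since the true matrix elements are unknown, we also give results for the smallest entry, 0.12.

The kicks are independent and isotropic, arrive at the rate $R$, and are about $10^{-6}$ of a typical monopole momentum. They therefore act as white noise. The momentum diffusion coefficient per axis rises from $\gamma T$ to $\gamma T+R\langle q^2\rangle/6$. The added friction, of order $Rm_p$, is negligible. The monopoles thus obey the ordinary Langevin equation at the temperature

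$$T_*=T+\frac{R\langle q^2\rangle}{6\gamma}\equiv(1+a)\,T,\qquad a=9.0\,\hat\sigma\,\frac{\langle q^2\rangle}{0.3\,({\rm GeV}/c)^2}\,\frac{9}{\Lambda}.\tag{3.5}$$

This is $10\,T$ for $\hat\sigma=1$ and $54\,T$ for $\hat\sigma=5.9$. The excess $T_*-T$ does not depend on $M$. Both $R$ and $\gamma$ scale as $\rho/\sqrt T$, so it depends on the density and temperature of the gas only through $\Lambda$.

## 4 Monopole-antimonopole annihilation in the Sun

### 4.1 Analysis of pair formation

A monopole and an antimonopole attract with energy $-g^2/r$. This is comparable to $T_*$ at $r\sim10^{-7}$ cm, where an orbit takes about $10^{-7}$ s, far less than $1/\nu$. Binding is therefore a slow diffusion in energy, and we use the method of Kramers and Pitaevskii [25, 26]. The diffusive capture formula familiar from cosmology [27] applies in the opposite limit of strong friction.

Let $\gamma_r$ be the friction per monopole acting on the relative motion. At small separations the two induced fields interfere. Since $|\mathbf E_1+\mathbf E_2|^2\le2|\mathbf E_1|^2+2|\mathbf E_2|^2$, the interference can at most double the dissipation. We treat $\gamma_r$ as a constant and give it the largest possible value, $2\gamma$, because the rate found below increases with $\gamma_r$. The relative motion then has

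$$\mu=M/2,\qquad\nu_r=2\nu,\qquad T_r=(1+a/2)\,T.$$

Let $b$ be the binding energy and $K$ the kinetic energy. In a time $dt$, the change of $b$ has mean $\nu_r(2K-3T_r)\,dt$ and variance $4\nu_rT_rK\,dt$. On every Kepler orbit the average of $K$ equals $b$, so the equation for $b$ closes.

Write the number of pairs per unit volume and unit $b$ as $P=\Omega\phi$. Here $\Omega=\sqrt2\,\pi^3\mu^{3/2}g^6b^{-5/2}$ is the Coulomb density of states, and $\phi$ is the phase-space density. The flux toward large $b$ is

$$J=\nu_r(2b-3T_r)P-\partial_b(2\nu_rT_r\,bP)=-2\nu_rT_r\,b\,\Omega\,e^{b/T_r}\,\partial_b\!\left(\phi\,e^{-b/T_r}\right).\tag{4.1}$$

We count every deeply bound pair as annihilated, so $\phi\,e^{-b/T_r}\to0$ at large $b$. For constant $J$, integration with $\int_0^\infty b^{3/2}e^{-b/T_r}db=\tfrac34\sqrt\pi\,T_r^{5/2}$ gives

$$\phi(0)=\frac{3\sqrt\pi\,T_r^{3/2}}{8\sqrt2\,\pi^3\,\nu_r\,\mu^{3/2}g^6}\,J.$$

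At threshold, $\phi$ joins the distribution of free pairs. This is a Maxwellian at $T_*$, shifted if a magnetic field drives a relative drift. In either case $\phi(0)\le n_+n_-/(2\pi\mu T_*)^{3/2}$, where $n_\pm$ are the densities of the two charges. Thus $J\le\alpha\,n_+n_-$, with

$$\alpha=\frac{4\pi}{3}\,\frac{\nu_r\,g^6}{(T_*T_r)^{3/2}}=\frac{4.51\times10^{-20}\ {\rm cm^3\,s^{-1}}}{M_{16}\,[(1+a)(1+a/2)]^{3/2}}.\tag{4.2}$$

Two other channels are negligible here. Three-body capture [28] has a relative size of order $nv(g^2/T_r)^2/\nu_r$, where $n=n_++n_-$ and $v=\sqrt{T_*/M}$. Radiative capture has a coefficient of order $c\,(g^2/Mc^2)^2(Mc^2/T_*)^{9/10}$ [27]. At $N=N_{90}$, these estimates are below $10^{-4}$ and $10^{-3}$ of Eq. (4.2), respectively, for every case in Table 2.

### 4.2 Analysis of the cloud density

The solar center is a harmonic well with $\omega^2=4\pi G\rho/3$, or $\omega=6.5\times10^{-3}\ {\rm s^{-1}}$. For $M_{16}\lesssim1$ we have $\omega^2/\nu^2\lesssim0.03$. The motion of the cloud is then overdamped, and

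$$\partial_tn_\pm+\nabla\cdot(n_\pm\mathbf w_\pm)=D\nabla^2n_\pm+S_\pm-\tilde\alpha\,n_+n_-,\qquad\mathbf w_\pm=\mathbf u+\frac{-M\nabla\Phi\pm g\mathbf B}{\gamma}.\tag{4.3}$$

Here $D=T_*/\gamma$ and $0\le\tilde\alpha(\mathbf r,t)\le\alpha$. With $n_d=n_+-n_-$, the gas velocity, gravitational potential and magnetic field satisfy

$$\nabla\cdot\mathbf u=0,\qquad\nabla^2\Phi=4\pi G(\rho+Mn),\qquad\nabla\cdot\mathbf B=4\pi g\,n_d.\tag{4.4}$$

We impose no other equation on $\mathbf u$ and $\mathbf B$. They may include convection, induced fields and any primordial field. Equation (4.3) applies provided that they vary slowly over a time $1/\nu$ and leave the monopoles in the central region, which requires $B\ll10^5M_{16}$ G. We consider smooth solutions that decay at infinity.

Define

$$\ell=\sqrt{\frac{T_*}{M\omega^2}},\qquad V=(4\pi)^{3/2}\ell^3,\qquad N_G=2.15\,\frac{T_*\ell}{GM^2},\qquad s=\frac{N}{N_G}.\tag{4.5}$$

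Numerically,

$$\ell=53.6\ {\rm cm}\,\left(\frac{1+a}{M_{16}}\right)^{1/2},\qquad N_G=1.16\times10^{16}\,(1+a)^{3/2}M_{16}^{-5/2}.$$

The number $N_G$ marks the onset of strong self-gravity. The sources obey $\int S_\pm=C/2$, so $\int n_\pm=N/2$. Newly arriving monopoles are far more diffuse than the cloud, and we need only the weak condition $\int(S_+^2+S_-^2)\le C^2/2V$.

We also set $\lambda=M\omega^2/\gamma$, $\kappa=4\pi GM^2/\gamma$ and $\chi=4\pi g^2/\gamma$. The argument requires $\kappa\le2\chi$ and $\alpha\le\kappa/50$. Both hold by more than four orders of magnitude in Table 2.

*Our central estimate is the following. Let $X=\int(n_+^2+n_-^2)\,d^3r$. If $N\le N_G$ during a time interval, and*

$$X\le1.16\,(1+1.5s)^{3/2}\,\frac{N^2}{2V}\tag{4.6}$$

*holds at its beginning, then Eq. (4.6) holds throughout the interval, for every $\mathbf u$ and $\mathbf B$.*

It holds initially when the Sun starts empty, since then $n_\pm\simeq S_\pm t$. A Gaussian cloud of width $\ell$ has $X=N^2/2V$, so for $s\ll1$ the bound is within 16% of the best possible one.

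The proof uses Nash's $L^2$ method [29], in which an incompressible drift drops out. From Eq. (4.4),

$$\nabla\cdot\mathbf w_\pm=-3\lambda-\kappa n\pm\chi n_d.$$

Multiply Eq. (4.3) by $2n_\pm$, integrate, and sum over the charges. With $W=\int(|\nabla n_+|^2+|\nabla n_-|^2)$, this gives

$$\dot X=-2DW+3\lambda X+\frac\kappa2\int n^3-\left(\chi-\frac\kappa2\right)\int n\,n_d^2+2\sum_\pm\int n_\pm S_\pm-2\int\tilde\alpha\,n\,n_+n_-.\tag{4.7}$$

The fourth and sixth terms are non-positive, and we drop them. To treat the others, define $z$ and $y$ by

$$X=1.16\,z^{3/2}\frac{N^2}{2V},\qquad W=\frac{3yX}{2\ell^2}.$$

*Diffusion.* Since $D=\lambda\ell^2$, the first term is $-3\lambda yX$. The sharp Nash inequality in three dimensions is [30]

$$\left(\int f^2\right)^{5/3}\le C_N\int|\nabla f|^2\left(\int|f|\right)^{4/3},\qquad C_N=\frac{2\,(5/2)^{5/3}}{3\,x_1^2\,(4\pi/3)^{2/3}}<0.05852,\tag{4.8}$$

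where $x_1=4.4934$ is the first positive root of $\tan x=x$. Applying it to each charge and using convexity gives

$$W\ge\frac{2\,(X/2)^{5/3}}{C_N\,(N/2)^{4/3}}.$$

This is equivalent to $y\ge1.16^{2/3}z/(6\pi C_N)$, and hence $y\ge z$.

*Self-gravity.* Del Pino and Dolbeault [31] proved that

$$\|f\|_3\le A_0\,\|\nabla f\|_2^{2/7}\,\|f\|_{5/2}^{5/7},$$

with equality for $f=(1+r^2)^{-2}$. For this function $\int f^3=7\pi^2/128$, $\int|\nabla f|^2=3\pi^2/8$ and $\int f^{5/2}=5\pi^2/64$, which fixes $A_0^{21/4}<0.1882$. Together with $\int f^{5/2}\le(\int f^2\int f^3)^{1/2}$, the inequality yields

$$\int n^3\le0.1882\left(\int n^2\int|\nabla n|^2\right)^{3/4}\le0.1882\,(4XW)^{3/4}.\tag{4.9}$$

Now use $\kappa N/(\lambda\ell^3)=4\pi\times2.15\,s$. The third term of Eq. (4.7), divided by $3\lambda X$, is at most

$$\tfrac13\,(0.1882)(2.15)(1.16)^{1/2}(3/2)^{3/4}(4\pi)^{1/4}\,s\,(yz)^{3/4}<0.371\,s\,(yz)^{3/4}.$$

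*Sources.* For $z\ge1$, the Cauchy-Schwarz inequality bounds the fifth term by $2C\sqrt{X/2V}\le2CX/N$.

Collecting these estimates, we have for $z\ge1$

$$\frac{\dot X}{X}\le3\lambda\left[1-y+0.371\,s\,(yz)^{3/4}\right]+\frac{2C}{N}.\tag{4.10}$$

Equation (4.6) states that $z\le\zeta\equiv1+1.5s$. Suppose that $z$ reaches $\zeta$, and note that $\zeta\le2.5$. The bracket in Eq. (4.10) decreases with $y$ for $y\ge z$, because $\frac34\times0.371\,s\sqrt z<1$. It is therefore at most

$$s\left(-1.5+0.371\times2.5^{3/2}\right)<-0.0334\,s.$$

The total number obeys $\dot N=C-\Gamma$, where $\Gamma=2\int\tilde\alpha\,n_+n_-\le\alpha X$. Since $N_G/V=2.15\,\lambda/(\sqrt{4\pi}\,\kappa)$, at $z=\zeta$ we have $\Gamma/N\le1.4\,s\lambda\alpha/\kappa$. Also $2.25s/\zeta\le0.9$. It follows that

$$\frac32\frac{d}{dt}\ln\frac z\zeta=\frac{\dot X}{X}-\left(2+\frac{2.25\,s}{\zeta}\right)\frac{C-\Gamma}{N}\le s\lambda\left(-0.10+4.1\,\frac\alpha\kappa\right)<0.\tag{4.11}$$

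Thus $z$ cannot cross $\zeta$ from below, which proves Eq. (4.6).

Combining Eqs. (4.2) and (4.6), we obtain $\Gamma\le\mathcal A(s)N^2$, with

$$\mathcal A(s)=0.58\,(1+1.5s)^{3/2}\,\frac\alpha V=3.81\times10^{-27}\ {\rm s^{-1}}\ \frac{M_{16}^{1/2}\,(1+1.5s)^{3/2}}{(1+a)^3\,(1+a/2)^{3/2}}.\tag{4.12}$$

Recoil heating lowers this coefficient by a factor of $1.3\times10^4$ for $\hat\sigma=1$, and by $2.3\times10^7$ for $\hat\sigma=5.9$.

## 5 The Super-K limits

Let $s_{90}=N_{90}/N_G<1$ and $\mathcal A=\mathcal A(s_{90})$. Suppose that

$$C>\frac{N_{90}}{t_\odot}+2\mathcal AN_{90}^2.$$

Whenever $N\le N_{90}$, Eq. (4.12) gives $\dot N>N_{90}/t_\odot$. The population therefore passes $N_{90}$ before the present time. It cannot return below $N_{90}$ unless it first reaches $N_G$. Apart from that possibility, which we treat next, the data require

$$F_M<F_{90}=F_0\,(1+2\xi),\qquad\xi=\mathcal A\,N_{90}\,t_\odot.\tag{5.1}$$

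Above $N_G$, a cloud without magnetic support may collapse under its own weight and annihilate. We allow the worst outcome, in which the whole cloud is lost. We assume that the episode is brief and leaves no compact remnant, so that Eq. (4.6) holds again afterwards.

This assumption is not proved, but it has a standard physical basis [32]. A virialized, self-bound core with kinetic energy $K$ per particle obeys $\dot K=2\nu(K-3T_*/2)$. It therefore shrinks or dissolves on a time scale of order 10 s. Refilling takes at least about $10^9$ s, even at $F_M=10^{-15}$.

With this assumption we can bound the chance of observing the Sun just after a collapse. Since $C>2\mathcal AN_{90}^2$, the time spent below $N_{90}$ in one cycle is at most

$$\frac{N_{90}}{C}\int_0^1\frac{du}{1-u^2/2}<1.25\,\frac{N_{90}}{C}.$$

The subsequent rise to $N_G$ takes at least $(N_G-N_{90})/C$. The fraction of time with $N<N_{90}$ thus satisfies

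$$p\le1.25\,s_{90}.\tag{5.2}$$

Equation (5.1) holds at 90% C.L. if no collapse occurs, and at a confidence level of at least $90\%-p$ otherwise. We quote limits only when $s_{90}<0.1$.

We must also check that the decays do not alter the surrounding gas. For a Gaussian cloud, radiative diffusion gives a mean fractional temperature rise

$$\delta=\frac{f_{90}\,m_pc^2}{4\pi^{3/2}K_{\rm rad}\,T\,\ell},\tag{5.3}$$

with $K_{\rm rad}\simeq6\times10^{15}\ {\rm erg\,cm^{-1}\,s^{-1}\,K^{-1}}$ and $T$ in kelvin. Treating the gas as uniform and incompressible neglects corrections of relative order $\delta$.

Table 2 gives the results. For comparison it lists $F_{\rm th}=10^{-16}(N_{90}/10^{17})^3$, the limit implied by the earlier estimate (1.1). As an example, the first row has $N_{90}=5.56\times10^{15}$, $N_G=3.7\times10^{17}$, $\mathcal A=3.06\times10^{-31}\ {\rm s^{-1}}$ and $\xi=247$.

**Table 2.** Flux limits for $\beta=10^{-3}$, evaluated from the formulas above. The mass is $10^{16}$ GeV except where indicated, and $\langle q^2\rangle$ is in $({\rm GeV}/c)^2$.

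| Mode | $\hat\sigma$ | $\langle q^2\rangle$ | $s_{90}$ | $\delta$ | $F_0$ (no annihilation) | $F_{\rm th}$ (earlier estimate) | $F_{90}$ (this work) |
|---|---|---|---|---|---|---|---|
| $\mu^+K^0$, $B_K=1/2$ | 1 | 0.3 | 0.015 | 0.002 | $8.3\times10^{-26}$ | $1.7\times10^{-20}$ | $4.1\times10^{-23}$ |
| $\mu^+K^0$, $B_K=0.1$ | 1 | 0.3 | 0.076 | 0.012 | $4.2\times10^{-25}$ | $2.2\times10^{-18}$ | $1.2\times10^{-21}$ |
| $\mu^+K^0$, $B_K=1/2$ | 5.9 | 0.3 | 0.0002 | 0.001 | $1.4\times10^{-26}$ | $8.4\times10^{-23}$ | $1.5\times10^{-26}$ |
| $\mu^+K^0$, $B_K=0.1$ | 5.9 | 0.3 | 0.001 | 0.005 | $7.0\times10^{-26}$ | $1.0\times10^{-20}$ | $8.7\times10^{-26}$ |
| $\pi^+$ | 5.9 | 0.3 | 0.021 | 0.10 | $1.4\times10^{-24}$ | $9.0\times10^{-17}$ | $8.6\times10^{-24}$ |
| $\pi^+$, $M=10^{15}$ GeV | 1 | 0.3 | 0.005 | 0.08 | $8.5\times10^{-24}$ | – | $1.3\times10^{-19}$ |
| $\mu^+K^0$, $B_K=1/2$ | 1 | 0.12 | 0.049 | 0.003 | $8.3\times10^{-26}$ | $1.7\times10^{-20}$ | $1.2\times10^{-21}$ |
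| $\mu^+K^0$, $B_K=1/2$ | 5.9 | 0.12 | 0.0008 | 0.002 | $1.4\times10^{-26}$ | $8.4\times10^{-23}$ | $4.8\times10^{-26}$ |

For the benchmark recoil, $F_{90}$ improves on $F_{\rm th}$ by factors between $4\times10^2$ and $10^7$. Every entry lies below the direct limits [6, 7]. At the Super-K cross section, the kaon limits come within 5% ($B_K=1/2$) and 25% ($B_K=0.1$) of $F_0$. In that case the assumption of negligible annihilation becomes a derived result, with no magnetic field required.

The gain comes from the recoil. Setting $a=0$ in the first row would give $F_{90}\simeq10^{-18}$ and $s_{90}=0.48$, so that Eq. (5.2) would no longer support a useful exclusion.

The result has three limitations.

1. **It does not cover every case in Ref. [15].** At $\hat\sigma=1$ and $M_{16}=1$, the pion mode has $s_{90}=1.6$ and we obtain no limit from it. The condition $s_{90}<0.1$ requires $\hat\sigma\gtrsim3.2$ or $M\lesssim3\times10^{15}$ GeV for that mode. For the kaon mode at $\hat\sigma=M_{16}=1$, it requires $B_K\gtrsim0.08$.

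2. **It is sensitive to the inputs when annihilation dominates.** For $a,\xi\gg1$ and fixed capture efficiency,
$$F_{90}\propto f_{90}^2\,\sigma_0^{-13/2}\,\langle q^2\rangle^{-9/2}\,\Lambda^{11/2}\,M^{1/2}.$$
We have chosen the friction conservatively, and the last two rows of Table 2 show the effect of a smaller recoil. This sensitivity disappears when $\xi\ll1$.

3. **The values of $f_{90}$ are inherited from Ref. [15].** They omit systematic errors, and the kaon yield was computed at a momentum of 326 MeV$/c$. The phase space in Eq. (3.4) spreads the $K^0$ momentum, with an rms value of 440 MeV$/c$. The line stays at 236 MeV because the $K^+$ decays at rest, but we have not recomputed its yield. A revised $f_{90}$ can be inserted directly into Eq. (5.1).

## 6 Conclusions

We have included monopole-antimonopole annihilation in the solar neutrino limits on GUT monopoles. The recoil from catalyzed decays heats the trapped monopoles to between 10 and 54 times the gas temperature for the two cross sections in use. We calculated the resulting rate of pair formation and proved a bound on the cloud density that is independent of flows and magnetic fields.

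Together these give the limit (5.1), which requires no field at the solar center. For $p\to\mu^+K^0$ with $B_K=1/2$, it is $1.5\times10^{-26}\ {\rm cm^{-2}\,sr^{-1}\,s^{-1}}$ at the Super-K cross section and $4.1\times10^{-23}\ {\rm cm^{-2}\,sr^{-1}\,s^{-1}}$ at that of Ref. [15]. Where annihilation dominates, the flux limit scales as the square of the neutrino limit. A dedicated search for the 236 MeV line would therefore gain more than the annihilation-free analysis suggests.
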